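# A short proof of the bound state theorem for generalized Kepler problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng attached a quantum Kepler problem to every simple Euclidean Jordan algebra and every nonzero Wallach parameter $\nu$. His main theorem gives the bound state energies and states that the bound states realize the unitary lowest weight representation $\pi_\nu$. We prove it for all algebras and all $\nu$ from one divergence formula and one scaling law. The proof constructs $\pi_\nu$ and uses no special functions. We also determine exactly when the theorem needs a boundary condition.

## 1. Previous work and what is new

The theorem is Theorem 5 of [M], numbered as in the arXiv version. It rests on Theorem 4 there, an $L^2$-model of $\pi_\nu$. We prove both.

**The $L^2$-model.** The representations are due to Wallach [Wa], and their $L^2$-models to Vergne and Rossi [VR]. The Lie algebra acts through second-order Bessel operators. The main difficulty is to show that these are tangent to a cone of fixed rank and symmetric on it. Meng obtains symmetry through local expansions of a Riemannian metric. Hilgert, Kobayashi and Möllers [HKM] use zeta functions of Jordan algebras. Möllers and Schwarz [MS] compute in local coordinates on the orbits, in a more general setting.

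**The bound states.** Two steps are left unfinished in [M]. One is that there are no further eigenfunctions. The other is that the map from the $L^2$-model to the bound states is isometric, which is deferred to an unproved multivariable analogue of a theorem of Dunkl on Laguerre polynomials [D]. Recent work treats special cases: Bai, Ma and Meng [BMM] handle $V=\mathbb R$ by Kummer's equation, and Bernstein and Subag [BS] handle the hydrogen atom through discrete series of $SL_2(\mathbb R)$. I know of no earlier complete proof in general.

**What is new.**

1. We compute the divergence of the linear vector fields on the cone by a reflection and a dimension count. Each Bessel operator is then a divergence. This gives its symmetry, its tangency and its relation to the Hamiltonian.
2. Scaling settles both unfinished steps. It also gives essential self-adjointness and the normalizing constants.
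3. In [M], a bound state is any square-integrable solution of the differential equation. We find exactly when the theorem holds with that literal definition, and show that it fails otherwise (Section 6). This complement is not used in the main proof.

Several ingredients are classical. The measure below is the Riesz measure, and its polar form is computed as in [FK, VI.2] and [M, Appendix A]. The filtration by degree is Meng's. Rescaling each energy level goes back to Fock and to Barut and Kleinert [BK]. The virial argument with finite dilations is Weidmann's [We].

Beyond standard analysis, we use only the textbook Jordan theory recalled in Section 2 and the following two results. In particular, we assume neither Gindikin's theorem nor the existence of $\pi_\nu$.

* **Range criterion** [RS, Theorem X.26]. A densely defined symmetric operator with a positive lower bound is essentially self-adjoint if and only if its range is dense.
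* **Nelson's theorem** [N, Theorem 5]. Let a finite-dimensional real Lie algebra act by skew-symmetric operators on a dense invariant subspace of a Hilbert space. If the sum of the squares of a basis is essentially self-adjoint there, then the closures of the operators generate a unitary representation of the simply connected group.

## 2. Statement

### Jordan algebras

Let $V$ be a simple Euclidean Jordan algebra with unit $e$, rank $\rho$ and degree $\delta$. Write $L_u$ for multiplication by $u$, and put
$$\langle u|v\rangle=\tfrac1\rho\operatorname{tr}(uv),\qquad \ell_u(x)=\langle u|x\rangle,\qquad r=\ell_e,\qquad \nu_*=\frac{\dim V}{\rho}=1+\frac{(\rho-1)\delta}2 .$$
Let $S_{uv}=[L_u,L_v]+L_{uv}$ and $\{uvz\}=S_{uv}z=\{zvu\}$. The transpose of $S_{uv}$ is $S_{uv}'=S_{vu}$. The following facts are in [FK, Chapters III, IV, VIII and Theorem XI.2.4].

**(J1)** Every $x\in V$ equals $\sum a_ic_i$ for some Jordan frame $c_1,\dots,c_\rho$. The frame gives an orthogonal decomposition $V=\bigoplus_{i\le j}V_{ij}$, with $V_{ii}=\mathbb Rc_i$ and $\dim V_{ij}=\delta$ for $i\ne j$. On $V_{ij}=V_{ji}$, the operator $L_x$ is $(a_i+a_j)/2$. The compact group $K=\operatorname{Aut}V$ is transitive on frames. For each $i$, it contains the reflection that is $-1$ on $\bigoplus_{j\neq i}V_{ij}$ and $+1$ on the other summands.

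**(J2)** The $S_{uv}$ span the Lie algebra $\mathfrak{str}=\mathfrak{der}\oplus\{L_u\}$, where $\mathfrak{der}=\operatorname{Lie}K$. Let $G\subset GL(V)$ be the corresponding connected group. The elements with $k$ positive and $\rho-k$ zero eigenvalues form one $G$-orbit.

**(J3)** The space $\mathcal P$ of complex polynomials on $V$ is the direct sum of inequivalent irreducible $G$-modules $\mathcal P_{\mathbf m}$, indexed by integers $m_1\ge\dots\ge m_\rho\ge m_{\rho+1}=0$. The module $\mathcal P_{\mathbf m}$ has degree $|\mathbf m|=\sum m_j$ and is generated by $\prod_j\det_j^{\,m_j-m_{j+1}}$. Here $\det_j(x)$ is the determinant of the projection of $x$ to the subalgebra $\bigoplus_{i\le l\le j}V_{il}$, for a fixed frame.

The conformal Lie algebra $\mathfrak{co}=\{X_u\}\oplus\mathfrak{str}\oplus\{Y_u\}$ has brackets
$$[X_u,X_v]=[Y_u,Y_v]=0,\quad [X_u,Y_v]=-2S_{uv},\quad [S,X_u]=X_{Su},\quad [S,Y_u]=-Y_{S'u}.$$
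Let $\mathrm{Co}$ be its simply connected group, and let $\mathfrak u=\mathfrak{der}\oplus\{X_u+Y_u\}$ be its maximal compact subalgebra. Put
$$Z_u=-\tfrac{\mathrm i}2(X_u+Y_u),\qquad Z_u^-=\tfrac{\mathrm i}2(X_u-Y_u)+L_u .$$
Identifying $Z_u$ with $L_u$ identifies $\mathfrak u_{\mathbb C}$ with $\mathfrak{str}_{\mathbb C}$, and so makes each $\mathcal P_{\mathbf m}$ a $\mathfrak u$-module. Let $\xi_\nu$ be the character of $\mathfrak u$ that vanishes on $\mathfrak{der}$ and sends $Z_u$ to $-\frac\nu2\operatorname{tr}u$. By $\pi_\nu$ we mean the irreducible unitary representation of $\mathrm{Co}$ with a vector of type $\xi_\nu$ killed by all $Z_u^-$. In Meng's notation, its lowest weight is $\nu\lambda_0$.

### The Hamiltonian

Fix $\nu$ and $k$ such that
$$\nu=k\delta/2\ \text{ and }\ 1\le k<\rho,\qquad\text{or}\qquad \nu>(\rho-1)\delta/2\ \text{ and }\ k=\rho .$$
Let $\mathcal C$ be the orbit in (J2). It is locally closed, hence an embedded submanifold. Write its points as $x=\sum a_ic_i$, with $a_1\ge\dots\ge a_k>0$ and $a_j=0$ for $j>k$.

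For a derivation $D$, the vector $Dc_i=2c_i(Dc_i)$ lies in $\bigoplus_{j\ne i}V_{ij}$, and $\sum_iDc_i=0$. Hence
$$Dx=\sum_{i<j}(a_i-a_j)(Dc_i)_{ij}.\tag{1}$$
The tangent space $\mathfrak{str}\cdot x$ is therefore
$$T_x=\operatorname{Im}L_x=\bigoplus_{i\le k,\ i\le j}V_{ij}.$$
Meng's metric on $T_x$ is $r\langle u|L_x^{-1}v\rangle$. Let $\mathrm{vol}$ and $\Delta$ be its volume and Laplacian. Put
$$q=a_1\cdots a_k,\qquad \tau=\prod_{i<j\le k}(a_i+a_j),\qquad \varphi=\tau^\delta q^{\delta-1}r^{2-\dim\mathcal C}.$$
The Hamiltonian on $L^2(\mathcal C,\mathrm{vol})$ is $\tilde H=-\frac12\Delta+W-\frac1r$, where
$$W=\frac18\Big(\Delta\ln\varphi+\frac14|d\ln\varphi|^2\Big)+\frac\rho8\Big((\nu-\nu_*)^2-\big(\tfrac\delta2-1\big)^2\Big)\frac{\operatorname{tr}x^{-1}}r .$$
The last term is present only when $k=\rho$.

To specify the domain, put
$$w=\gamma\,\varphi^{1/4}q^\beta,\qquad \beta=\tfrac12(\nu-k\delta/2),$$
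with a constant $\gamma>0$ fixed in Lemma 3. Let $\mathcal E$ be the space of smooth functions on $V$ that, with all their derivatives, decay faster than any power of $|x|$ along $\mathcal C$. We identify functions that agree on $\mathcal C$. The domain of $\tilde H$ is
$$\{\psi\in w\mathcal E:\ \tilde H\psi\in L^2(\mathrm{vol})\}.$$
Thus $\psi/w$ is smooth up to the boundary, as it is for the functions $we^{-r}\mathcal P$ on which Meng works. For the hydrogen atom this domain contains $C_c^\infty(\mathbb R^3)$ and yields the usual Hamiltonian.

**Theorem.** *The space $L^2(\mathcal C,\mathrm{vol}/r)$ realizes $\pi_\nu$, with $\mathfrak u$-finite vectors $we^{-r}\mathcal P$. The operator $\tilde H$ is essentially self-adjoint, and its closure has the following properties.*

1. *Its eigenvalues are exactly $E_I=-\dfrac1{2n_I^2}$, where $n_I=I+\dfrac{\nu\rho}2$ and $I=0,1,2,\dots$*
2. *The closed span $\mathscr H$ of its eigenvectors realizes $\pi_\nu$.*
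3. *In this realization, the $E_I$-eigenspace is the $\mathfrak u$-module*
$$\mathscr H_I\cong\bigoplus_{|\mathbf m|=I,\ m_{k+1}=0}\xi_\nu\otimes\mathcal P_{\mathbf m}.$$

## 3. The divergence formula

Let $\sigma$ be the Euclidean surface measure on $\mathcal C$, and define
$$\mu=q^{\nu-\nu_*}\sigma .$$
Write $(\cdot,\cdot)$ for the inner product of $L^2(\mu)$ and $(\cdot,\cdot)_r$ for that of $L^2(r\mu)$. Let $\nabla$ be the Euclidean gradient on $V$, and put $\partial_Sf=\langle Sx|\nabla f\rangle$. The divergence of a vector field $\zeta$ with respect to a smooth positive measure is defined by the Lie derivative: $\mathcal L_\zeta\mu=(\operatorname{div}_\mu\zeta)\mu$.

**Lemma 1.** *For $S\in\mathfrak{str}$, the vector field $x\mapsto Sx$ on $\mathcal C$ satisfies*
$$\operatorname{div}_\mu(Sx)=\nu\operatorname{tr}(Se).$$

*Proof.* Since $K$ preserves $\mu$, both sides vanish for derivations. Fix $x=\sum a_ic_i$. By linearity, it remains to treat $S=L_u$ at $x$, with $u$ in a single $V_{ij}$.

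If $i\ne j$, the reflection in (J1) preserves $\mu$, fixes $x$ and sends $u$ to $-u$. So the divergence at $x$ is zero, as is $\operatorname{tr}u$.

If $u=c_i$, the flow $e^{tL_u}$ multiplies $a_i$ by $e^t$ and maps the subspace $T_x$ to itself. So the $\sigma$-divergence is the trace of $L_{c_i}$ on $T_x$. For $i\le k$, this trace is $1+(\rho-1)\delta/2=\nu_*$, and the density $q^{\nu-\nu_*}$ contributes $\nu-\nu_*$. For $i>k$, the trace is $k\delta/2=\nu$, and the density contributes nothing. In both cases the total is $\nu=\nu\operatorname{tr}c_i$. ∎

**Lemma 2.** *Functions in $\mathcal E$ are $\mu$-integrable. For each $t>0$, the space $e^{-tr}\mathcal P$ is dense in $L^2(\mu)$ and in $L^2(r\mu)$.*

*Proof.* Fix a frame, and let $M\subset K$ be the subgroup fixing $c_1,\dots,c_k$. The map $D\mapsto((Dc_i)_{ij})$ identifies $\mathfrak{der}/\operatorname{Lie}M$ with $\bigoplus_{i\le k,\,i<j}V_{ij}$. It is onto because $4[L_v,L_{c_i}]$ maps to $v\in V_{ij}$.

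Up to a null set, $\mathcal C$ is parametrized bijectively by $(gM,a)\mapsto g\sum a_ic_i$ with $a_1>\dots>a_k>0$. By (1), the Jacobian is a constant times $\prod_{i\le k,\,i<j}(a_i-a_j)^\delta$. Thus
$$d\mu=C\,q^s\prod_{i<j\le k}(a_i-a_j)^\delta\,da\,d(gM),\qquad s=\nu-\nu_*+\delta(\rho-k).\tag{2}$$
Our assumption on $\nu$ gives $s>-1$, which proves integrability.

Let $\lambda$ be $\mu$ or $r\mu$, and let $\psi\in L^2(\lambda)$ be orthogonal to $e^{-tr}\mathcal P$. By Cauchy–Schwarz, $e^{tr/2}$ is integrable against $|\psi|e^{-tr}\lambda$. Since $|x|\le\sqrt\rho\,r$ on $\mathcal C$, the Fourier transform of $\psi e^{-tr}\lambda$ is real analytic on $V$. All its derivatives vanish at $0$, so $\psi=0$. ∎

The flow $e^{tS}$ preserves $\mathcal C$, so Lemma 1 gives
$$\int f(e^{tS}x)\,d\mu=e^{-t\nu\operatorname{tr}(Se)}\int f\,d\mu\qquad(f\in\mathcal E).\tag{3}$$
Differentiating at $t=0$, by dominated convergence, we obtain a divergence theorem with no boundary term:
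$$\int\operatorname{div}_\mu(f\,Sx)\,d\mu=0\qquad(f\in\mathcal E).\tag{4}$$

In an orthonormal basis $(e_\alpha)$ of $V$, the Bessel operators are
$$B_u=\sum_{\alpha,\alpha'}\langle x|\{e_\alpha u\,e_{\alpha'}\}\rangle\,\partial_\alpha\partial_{\alpha'}+\nu\sum_\alpha\operatorname{tr}(ue_\alpha)\,\partial_\alpha .$$
Since $S_{uv}e=uv$ and $\langle S_{uv}x|z\rangle=\langle x|\{vuz\}\rangle$, Lemma 1 shows that, on $\mathcal C$,
$$B_uf=\sum_\alpha\operatorname{div}_\mu\big((\partial_\alpha f)\,S_{ue_\alpha}x\big).\tag{5}$$
By (4), for $f,g\in\mathcal E$,
$$(B_uf,g)=-\int\langle x|\{\nabla f\ u\ \nabla\bar g\}\rangle\,d\mu=(f,B_ug).\tag{6}$$
So $B_u$ is symmetric. It is also tangent to $\mathcal C$: if $f$ vanishes on $\mathcal C$, then (6) with $g=B_uf$ shows that $B_uf$ does too.

Put $B=B_e$, so that $Bf=\operatorname{div}_\mu(L_x\nabla f)$.

**Lemma 3.** *For a suitable $\gamma$, we have $w^2\,\mathrm{vol}=r\mu$ and*
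$$H:=w^{-1}\tilde Hw=-\frac1{2r}B-\frac1r .$$

*Proof.* By (J1), $\det(L_x|_{T_x})$ is a constant times $\tau^\delta q^{1+\delta(\rho-k)}$. Hence
$$\varphi^{1/2}\,\mathrm{vol}=\varphi^{1/2}r^{\frac12\dim\mathcal C}\det(L_x|_{T_x})^{-1/2}\sigma=C\,r\,q^{k\delta/2-\nu_*}\sigma .$$
This is the first claim.

The Riemannian gradient of $f$ is $r^{-1}L_x\nabla f$. For any smooth $h>0$, the product rule therefore gives
$$h^{-1}\Delta(hf)=\frac{\Delta h}{h}f+\frac1r\operatorname{div}_{h^2\mathrm{vol}/r}(L_x\nabla f).\tag{7}$$
For $h=w$ the last term is $Bf/r$. So we need only check that $W=\Delta w/2w$.

The first term of $W$ is $\Delta h/2h$ for $h=\varphi^{1/4}$. This settles $k<\rho$, where $\beta=0$. If $k=\rho$, then $\sigma$ is Lebesgue measure, $q=\det x$ and $\nabla q=\rho q\,x^{-1}$. Put $b=\delta/2-1$, and apply (7) with this $h$ and $f=q^\beta$:
$$\frac{\Delta w}w-\frac{\Delta h}h=\frac{\operatorname{div}_\sigma(\rho\beta\,q^{\beta+b}e)}{r\,q^{\beta+b}}=\rho\beta(\beta+b)\frac{\operatorname{tr}x^{-1}}r .$$
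Since $4\beta(\beta+b)=(\nu-\nu_*)^2-b^2$, this is twice the last term of $W$. ∎

Multiplication by $w$ thus identifies $L^2(\mu)$ with $L^2(\mathrm{vol}/r)$, and $L^2(r\mu)$ with $L^2(\mathrm{vol})$. From now on we work with $\mu$ and $H$.

## 4. The representation

Define differential operators on $V$ by
$$\pi(X_u)=\mathrm iB_u,\qquad \pi(S)=-\partial_S-\tfrac\nu2\operatorname{tr}(Se),\qquad \pi(Y_u)=-\mathrm i\ell_u .$$
By (4) and (6), they are skew-symmetric on $\mathcal E\subset L^2(\mu)$.

**Commutation relations.** Put $R(A_1,A_2)=[\pi A_1,\pi A_2]-\pi[A_1,A_2]$. The product rule gives
$$[\partial_S,\ell_v]=\ell_{S'v},\qquad [B_u,\ell_v]=2\partial_{S_{uv}}+\nu\operatorname{tr}(uv).$$
Thus $R(A,Y_v)=0$ for all $A$. The Jacobi identity then gives
$$[R(A_1,A_2),\pi Y_v]=R([A_1,Y_v],A_2)+R(A_1,[A_2,Y_v]).$$
A differential operator that commutes with every $\ell_v$ and kills the constant $1$ is zero. Apply this successively to $R(S_1,S_2)$, $R(S,X_u)$ and $R(X_u,X_z)$. The last two kill $1$ because $B_u1=0$. The first does because the bracket of two fields of constant divergence has divergence zero, so $\operatorname{tr}([S_1,S_2]e)=0$. Hence $\pi$ is a representation of $\mathfrak{co}$.

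**Polynomials on the cone.** If $m_{k+1}=0$, the generator of $\mathcal P_{\mathbf m}$ equals $1$ at $c_1+\dots+c_k\in\mathcal C$. If $j>k$, then $\det_j$ vanishes on $\mathcal C$. Indeed, the projection in (J3) is $\lim_{t\to\infty}\exp(-tL_{c_{j+1}+\dots+c_\rho})$, so it maps $\mathcal C$ into $\overline{\mathcal C}$, where ranks are at most $k$. The kernel of restriction to $\mathcal C$ is a $G$-submodule of $\mathcal P$. By (J3), it therefore equals $\bigoplus_{m_{k+1}>0}\mathcal P_{\mathbf m}$.

**The $\mathfrak u$-types.** The space $\mathcal D=e^{-r}\mathcal P|_{\mathcal C}$ is $\pi$-invariant. Replacing $\nabla$ by $\nabla-e$ gives
$$e^rB_ue^{-r}=B_u-2\partial_{L_u}+\ell_u-\nu\operatorname{tr}u,\qquad e^r\partial_{L_u}e^{-r}=\partial_{L_u}-\ell_u .$$
Therefore, for $u\in V$ and $D\in\mathfrak{der}$,
$$\begin{gathered}e^r\pi(Z_u)e^{-r}=-\partial_{L_u}-\tfrac\nu2\operatorname{tr}u+\tfrac12B_u,\\ e^r\pi(D)e^{-r}=-\partial_D,\qquad e^r\pi(Z_u^-)e^{-r}=-\tfrac12B_u .\end{gathered}\tag{8}$$

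Let $\mathcal D_{\le I}$ be the part of $\mathcal D$ coming from polynomials of degree at most $I$. Let $\mathcal D_I$ be the orthogonal complement of $\mathcal D_{\le I-1}$ in $\mathcal D_{\le I}$. By (8), $\mathfrak u$ preserves each $\mathcal D_{\le I}$. By skew-symmetry, it preserves each $\mathcal D_I$. Since $B_u$ lowers degrees, (8) gives
$$\mathcal D_I\cong\mathcal D_{\le I}/\mathcal D_{\le I-1}\cong\bigoplus_{|\mathbf m|=I,\ m_{k+1}=0}\xi_\nu\otimes\mathcal P_{\mathbf m}\ \ne0 .\tag{9}$$
In particular, the symmetric operator
$$N:=-\pi(Z_e)=\tfrac12(r-B)$$
acts on $\mathcal D_I$ as the scalar $n_I$. By Lemma 2, $L^2(\mu)$ is the Hilbert sum of the $\mathcal D_I$.

**Integration.** Choose a basis of $\mathfrak{co}$ orthonormal for a $\mathfrak u$-invariant inner product. The sum of its squares commutes with $N$, so it preserves each finite-dimensional space $\mathcal D_I$. It is therefore essentially self-adjoint on $\mathcal D$. By Nelson's theorem, $\pi$ integrates to a unitary representation of $\mathrm{Co}$ on $L^2(\mu)$. Its $\mathfrak u$-finite vectors are exactly $\mathcal D$, since they are finite sums of eigenvectors of $\overline N$.

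A bounded operator commuting with this representation preserves the eigenspace $\mathcal D_0=\mathbb Ce^{-r}$ of $\overline N$. The $\pi(Y_u)$ generate $\mathcal D$ from $e^{-r}$, so that operator is a scalar. Hence the representation is irreducible. By (8), $e^{-r}$ has type $\xi_\nu$ and is killed by all $Z_u^-$. So $L^2(\mu)$ realizes $\pi_\nu$, which is the first assertion of the theorem.

## 5. The bound states

We study $H$ in $L^2(r\mu)$ on the domain
$$\mathcal T=\{f\in\mathcal E:\ Hf\in L^2(r\mu)\}.$$
This domain is dense because it contains $C_c^\infty(\mathcal C)$, and $H$ is symmetric on it by (6).

For $t>0$, put $f_t(x)=f(tx)$. Write $\mathcal D^t=e^{-tr}\mathcal P$ and $\mathcal D_I^t$ for the images of $\mathcal D$ and $\mathcal D_I$ under this dilation. From (3) and the definition of $B$ we have the scaling law
$$\|f_t\|^2=t^{-\nu\rho}\|f\|^2,\qquad B(f_t)=t(Bf)_t,\qquad (rf)_t=t\,rf_t .\tag{10}$$
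Consequently
$$r\big(H+\tfrac{t^2}2\big)f_t=\big((tN-1)f\big)_t\qquad(f\in\mathcal E).\tag{11}$$

**Step 1: the range of $H+t^2/2$.** Given $g\in\mathcal D^t$, write $rg=h_t$ with $h\in\mathcal D$. If $f\in\mathcal D$ solves $(tN-1)f=h$, then (11) gives $(H+t^2/2)f_t=g$. In particular, $f_t\in\mathcal T$.

If $t$ is none of the numbers $1/n_I$, such an $f$ always exists. By Lemma 2, the range of $H+t^2/2$ is then dense.

If $t=1/n_I$, such an $f$ exists whenever $h\perp\mathcal D_I$ in $L^2(\mu)$, that is, whenever $g\perp\mathcal D_I^t$ in $L^2(r\mu)$. These $g$ are dense in $(\mathcal D_I^t)^\perp$, because $\mathcal D_I^t$ is a finite-dimensional subspace of the dense space $\mathcal D^t$. Also, (11) shows that $\mathcal D_I^t$ lies in $\mathcal T$ and is killed by $H+t^2/2$. So the orthogonal complement of the range is exactly $\mathcal D_I^t$.

**Step 2: self-adjointness and negative eigenvalues.** Expanding in the spaces $\mathcal D_I$ and using the symmetry of $N$ gives $(Nf,f)\ge n_0\|f\|^2$ on $\mathcal E$. By (10) and (11),
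$$\big((H+\tfrac{t^2}2)f,f\big)_r\ \ge\ (tn_0-1)\|f\|^2\qquad(f\in\mathcal T,\ t>0).\tag{12}$$
Taking $t=1/n_0$ shows that $H\ge E_0$. For $t>1/n_0$, the operator $H+t^2/2$ therefore has a positive lower bound, and its range is dense. So the closure $\overline H$ is self-adjoint.

The kernel of a self-adjoint operator is the orthogonal complement of its range. By Step 1, the negative eigenvalues of $\overline H$ are exactly the $E_I$, with eigenspaces $\mathcal D_I^{1/n_I}$.

**Step 3: the virial identity.** We claim that if $\overline H\psi=E\psi$, then $\psi\in L^2(\mu)$ and
$$\|\psi\|^2=-2E\,\|\psi\|_r^2 .\tag{13}$$

The operator $A=r(H-E)=-\frac12B-1-Er$ is symmetric on $\mathcal E\subset L^2(\mu)$. By (10),
$$A(f_t)-t(Af)_t=(t-1)\big(f_t+(t+1)E\,rf_t\big).$$
Let $f\in\mathcal T$ and $g=(H-E)f$, so that $Af=rg$. Pairing with $f$ gives
$$(f_t,g)_r-t^2(g_t,f)_r=(t-1)\big[(f_t,f)+(t+1)E\,(f_t,f)_r\big].\tag{14}$$

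Let $f$ run through a sequence in $\mathcal T$ with $f\to\psi$ and $g\to0$ in $L^2(r\mu)$. By (12) with $t=2/n_0$, the sequence is also Cauchy in $L^2(\mu)$, so it converges to $\psi$ there too. Dilations are bounded and strongly continuous on both spaces. For fixed $t\ne1$, the limit of (14) gives
$$(\psi_t,\psi)+(t+1)E\,(\psi_t,\psi)_r=0 .$$
Letting $t\to1$ proves (13).

**Step 4: conclusion.** By (13), every eigenvalue is negative. With Step 2, this proves assertion 1 and shows that $\mathscr H_I=w\,\mathcal D_I^{1/n_I}$.

For $f\in\mathcal D_I$, equations (13) and (10) give
$$\|f_{1/n_I}\|_r^2=n_I^2\,\|f_{1/n_I}\|^2=n_I^{2+\nu\rho}\,\|f\|^2 .$$
Hence
$$(Uf)(x)=n_I^{-1-\nu\rho/2}\,w(x)\,f(x/n_I)\qquad(f\in\mathcal D_I)$$
maps $\mathcal D_I$ isometrically onto $\mathscr H_I$. The $\mathscr H_I$ are mutually orthogonal, being eigenspaces of a self-adjoint operator. So $U$ extends to a unitary map $L^2(\mu)\to\mathscr H$. Transporting $\pi_\nu$ by $U$ proves assertion 2, and (9) gives assertion 3. ∎

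## 6. Complement: when the boundary condition is needed

In [M], a bound state is any nonzero solution of $\tilde H\psi=E\psi$ on $\mathcal C$ that lies in $L^2(\mathrm{vol})$. Call such a function an *unrestricted solution*. The next result shows that specifying a domain has lost nothing. Recall that $s=\nu-\nu_*+\delta(\rho-k)$.

**Proposition.** *Suppose that $k=1$ and $s\ge2$, or that $k\ge2$ and $s\ge1$. Then every unrestricted solution is an eigenvector of the closure of $\tilde H$, so the theorem holds with no boundary condition. In all other cases, every $E<E_0$ has an unrestricted solution, so assertion 1 is false without one.*

The hydrogen atom has $k=s=1$ and falls in the second case. For $V=\mathbb R$ the condition reads $\nu\ge3$, in agreement with [BMM].

*Proof.* Put $y=\ln q$ and $c=c_1+\dots+c_k$. In the coordinates of (2), the field $L_x\nabla y=\rho c$ is $\rho\sum_i\partial/\partial a_i$, which kills each $a_i-a_j$. Since $Bf=\operatorname{div}_\mu(L_x\nabla f)$, for smooth $F$ and $f$ we get
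$$B(F(y)f)=F\,Bf+2\rho F'\langle c|\nabla f\rangle+\rho\,(F''+sF')\,f\sum_{i\le k}a_i^{-1}.\tag{15}$$

*Suppose the condition holds.* It suffices to show that $C_c^\infty(\mathcal C)$ is a core for $\overline H$. Let $f\in\mathcal T$. After cutting off at infinity, we may assume that $f$ has bounded support. Choose a smooth $\chi$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, and put $\chi_\varepsilon=\chi(\varepsilon y)$. Then $\chi_\varepsilon f\in C_c^\infty(\mathcal C)$. As $\varepsilon\to0$, we have $\chi_\varepsilon f\to f$ and $\chi_\varepsilon Hf\to Hf$ in $L^2(r\mu)$.

By (15), the error $H(\chi_\varepsilon f)-\chi_\varepsilon Hf$ is $O(\varepsilon/(ra_k))$. It is supported where $a_1\le C$ and $a_k\ge C^{-1}e^{-2/\varepsilon}$. On bounded sets, our condition gives $r^{-1}a_k^{-2}q^s=O(a_k^{-1})$. By (2), the squared norm of the error is
$$O\Big(\varepsilon^2\int_{C^{-1}e^{-2/\varepsilon}}^{C}\frac{da_k}{a_k}\Big)=O(\varepsilon),$$
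as required.

*Suppose $k=1$ and $s<2$.* On functions of $r$, the measure $r\mu$ is a multiple of $r^{s+1}dr$, and $Hf=Ef$ reads
$$rf''+(s+1)f'+2f+2Erf=0 .$$
For each $E<0$, this equation has a nonzero solution that decays exponentially at infinity. The exponents at $r=0$ are $0$ and $-s$. Since $-1<s<2$, the solution is square-integrable there too.

*Suppose $k\ge2$ and $s<1$.* Choose a real $F$ with $F'(y)=e^{-sy}$ and a real nonzero $\eta\in C_c^\infty(0,\infty)$. Regard $\eta$ as a function of $r$, and put $f=F(y)\eta$. By (15),
$$Bf=F(y)B\eta+2k\,q^{-s}\eta' .$$
Since $|s|<1$, formula (2) shows that $f$, $\eta$, $Hf$ and $H\eta$ all lie in $L^2(r\mu)$. The measure $q^{-s}\mu$ is homogeneous of degree $p=k+\delta k(k-1)/2>1$. Therefore, for some $C>0$,
$$(Hf,\eta)_r-(f,H\eta)_r=-k\int q^{-s}\eta\eta'\,d\mu=C(p-1)\int_0^\infty\eta^2r^{p-2}\,dr\ne0 .$$
The adjoint of $H|_{C_c^\infty(\mathcal C)}$ is thus not symmetric, so this restriction is not essentially self-adjoint. By the range criterion, $(H-E)C_c^\infty(\mathcal C)$ is not dense for any $E<E_0$. A nonzero vector orthogonal to it is smooth by elliptic regularity. Multiplied by $w$, it is an unrestricted solution. ∎
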